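\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fG}{{\mathfrak G}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\proof}{\noindent{\bf Proof\ \ }}
\newcommand{\qed}{\hfill $\Box$}

\title{Simple Modules of Twisted Current Algebras via Coinvariants}
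\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\noindent {\bf Abstract.} We give a short proof of Lau's classification of the finite-dimensional simple modules of a twisted current algebra $(\fg\ot S)^\Gamma$. The points of evaluation are found by choosing a maximal submodule in an $S$-module of coinvariants. The argument needs no action of $\Gamma$ on the ring $S$, no ring of invariants, and no cocycles.
\end{small}

\section{Introduction}

The description of simple modules by evaluation at finitely many points goes back to work of Chari and Pressley on loop algebras \cite{chari,CP}. It has since been established for multiloop algebras \cite{multiloop}, for equivariant map algebras by Neher, Savage, and Senesi \cite{NSS}, and for twisted forms by Lau and Pianzola \cite{LP}. Lau \cite{Lau} then treated these families together as {\em twisted current algebras}. The purpose of this note is to give a simpler proof of his classification \cite[Theorem 3.14]{Lau}, along with its companion statements \cite[Theorems 3.1 and 3.2, Proposition 3.13]{Lau}.

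Fix an algebraically closed field $k$ of characteristic zero, a finite-dimensional simple Lie algebra $\fg$, and a finitely generated commutative algebra $S$. A twisted current algebra is the fixed point algebra $\cL=(\fg\ot S)^\Gamma$ of a finite group $\Gamma$ acting on $\fg\ot S$ by arbitrary $k$-Lie algebra automorphisms. The classification says that each finite-dimensional simple $\cL$-module is the tensor product of a character and an evaluation module, and it lists the isomorphism classes without repetition.

The difficult step is to show that every finite-dimensional simple quotient of $\cL$ factors through evaluation at a point of $\Max S$. Lau first constructs an action of $\Gamma$ on $S$, and then adapts \cite[Proposition 5.2]{NSS}. The kernel of the quotient map is shown to be stable under $R=S^\Gamma$, and Schur's Lemma attaches to it a maximal ideal $I$ of $R$. The theory of integral extensions identifies the points over $I$ with one $\Gamma$-orbit, and a nilpotency argument passes from $S/IS$ to $S/\sqrt{IS}$. Cocycle identities are then used to compare different points of an orbit. The later accounts \cite{NS,AL} quote the results of \cite{NSS} and \cite{Lau}, and we know of no other proof for general twisted current algebras. (For related results on associative algebras and linearly reductive groups, see \cite{chirvasitu}.)

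Our proof uses none of these steps. If $\fs$ is a finite-dimensional simple quotient of $\cL$, then averaging over $\Gamma$ extends the quotient map to a homomorphism of $\cL$-modules $\fg\ot S\rightarrow\fs$. The $\cL$-coinvariants of $(\fg\ot S)\ot\fs^*$ are therefore nonzero. They form a finitely generated $S$-module, so they have a quotient $S/M$ with $M$ maximal, and $M$ is the required point. This is Proposition \ref{key}. The same proposition, applied to the trivial group, yields the action of $\Gamma$ on $\Max S$ and the one formula needed to compare the points of an orbit. Apart from the Nullstellensatz and the Chinese remainder theorem, we quote only two textbook facts, stated at the start of Section 3.

The model for Proposition \ref{key} is the classical argument of invariant theory in which averaging shows that a proper ideal of $S^\Gamma$ generates a proper ideal of $S$. The remaining ideas are known. The parametrization by invariant sections and most of our notation come from \cite{NSS,Lau}. Lemma \ref{onto} is the twisted version of \cite[Corollary 4.6]{NSS}, proved by the usual interpolation and averaging. Splitting off a character, which we do with the trace, corresponds to \cite[Lemma 1.2]{NSS}.

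\section{Twisted current algebras and their simple quotients}

Let $k$ and $\fg$ be as above, and let $S$ be a finitely generated commutative associative $k$-algebra with unit. In \cite{Lau}, $S$ is also reduced, but we do not need this. Tensor products, duals, and Lie algebra homomorphisms are taken over $k$. Write $\fG=\fg\ot S$, with bracket $[x\ot r,y\ot s]=[x,y]\ot rs$. For each maximal ideal $M\in\Max S$, the Nullstellensatz gives $S/M=k$. Reduction modulo $M$ is thus a surjective homomorphism
$$\fG\rightarrow\fg,\qquad z\mapsto z(M),$$
with kernel $\fg\ot M$.

Let a finite group $\Gamma$ act on $\fG$ by automorphisms $z\mapsto{}^\gamma z$, and put $\cL=\fG^\Gamma$. We denote by $\ev_M$ the restriction to $\cL$ of $z\mapsto z(M)$, and by $\cK_M$ the kernel of $\ev_M$. The averaging map $p:\ \fG\rightarrow\cL$, $p(z)=|\Gamma|^{-1}\sum_{\gamma\in\Gamma}{}^\gamma z$, is $k$-linear and satisfies
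\begin{equation}\label{average}
p(a)=a,\qquad p([a,z])=[a,p(z)]\qquad(a\in\cL,\ z\in\fG).
\end{equation}

\begin{proposition}\label{key}
Let $\pi:\ \cL\rightarrow\fs$ be a homomorphism onto a finite-dimensional simple Lie algebra. Then $\pi(\cK_M)=0$ for some $M\in\Max S$.
\end{proposition}
\proof Let $\cL$ act on $E=\fG\ot\fs^*$ by
$$a.(z\ot\xi)=[a,z]\ot\xi-z\ot(\xi\circ\ad\pi(a)),$$
and let $\cL.E$ be the $k$-span of all such elements. Since $\fs$ is finite dimensional, the rule $\tilde f(z\ot\xi)=\xi(f(z))$ is a bijection between linear maps $f:\ \fG\rightarrow\fs$ and linear forms $\tilde f$ on $E$. The form $\tilde f$ vanishes on $\cL.E$ if and only if
\begin{equation}\label{intertwine}
f([a,z])=[\pi(a),f(z)]\qquad(a\in\cL,\ z\in\fG).
\end{equation}
By (\ref{average}), $\pi\circ p$ is a nonzero solution of (\ref{intertwine}). Hence $\cL.E\neq E$.

Through its first factor, $E$ is a finitely generated $S$-module, and $\cL$ acts on it by $S$-linear maps. So $\cL.E$ is a proper $S$-submodule, and it lies in a maximal submodule $E'$. The simple $S$-module $E/E'$ is isomorphic to $S/M=k$ for some $M\in\Max S$. The quotient map $E\rightarrow k$ is then a nonzero linear form which vanishes on $\cL.E$ and on $ME=(\fg\ot M)\ot\fs^*$. In other words, (\ref{intertwine}) has a nonzero solution $f$ with $f(\fg\ot M)=0$.

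Since $\pi$ is onto, (\ref{intertwine}) shows that $f(\fG)$ is an ideal of $\fs$, so $f(\fG)=\fs$. If $a\in\cK_M$, then $[a,\fG]\subseteq\fg\ot M$, and therefore
$$[\pi(a),\fs]=f([a,\fG])=0.$$
As $\fs$ has trivial centre, $\pi(a)=0$.\qed

\bigskip

Following \cite{Lau}, we attach to $\gamma\in\Gamma$ and $M\in\Max S$ the Lie algebra endomorphism
$$\gamma(M):\ \fg\rightarrow\fg,\qquad x\mapsto\big({}^\gamma(x\ot1)\big)(M).$$

\begin{lemma}\label{points}
There is an action of $\Gamma$ on the set $\Max S$ defined by ${}^\gamma(\fg\ot M)=\fg\ot{}^\gamma M$. Each $\gamma(M)$ is an automorphism of $\fg$, and
\begin{equation}\label{transport}
({}^\gamma z)(M)=\gamma(M)\big(z({}^{\gamma^{-1}}M)\big)\qquad(z\in\fG).
\end{equation}
\end{lemma}
\proof Fix $\gamma$ and $M$. Apply Proposition \ref{key}, with the trivial group in place of $\Gamma$, to the surjection $\fG\rightarrow\fg$, $z\mapsto({}^\gamma z)(M)$. It shows that this map vanishes on $\fg\ot N$ for some $N\in\Max S$. Since $z-z(N)\ot1\in\fg\ot N$, we obtain
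$$({}^\gamma z)(M)=\gamma(M)\big(z(N)\big)\qquad(z\in\fG).$$
Thus $\gamma(M)$ is surjective, and hence bijective. Comparing the kernels of the two sides gives ${}^{\gamma^{-1}}(\fg\ot M)=\fg\ot N$. So $\Gamma$ permutes the ideals $\fg\ot M$. As $\fg\ot M$ determines $M$, this is an action on $\Max S$, and $N={}^{\gamma^{-1}}M$.\qed

\bigskip

On $\cL$, formula (\ref{transport}) reads
\begin{equation}\label{orbit}
\ev_M=\gamma(M)\circ\ev_{{}^{\gamma^{-1}}M}.
\end{equation}
In particular, {\em $\cK_M$ depends only on the $\Gamma$-orbit of $M$.} Let $\Gamma^M$ be the stabilizer of $M$, and let $\fg^M$ be the subalgebra of $\fg$ fixed pointwise by all $\gamma(M)$ with $\gamma\in\Gamma^M$.

\begin{lemma}\label{onto}
If $M_1,\ldots,M_r\in\Max S$ lie in distinct $\Gamma$-orbits, then $\ev_{\underline M}=(\ev_{M_1},\ldots,\ev_{M_r})$ maps $\cL$ onto $\fg^{M_1}\oplus\cdots\oplus\fg^{M_r}$.
\end{lemma}
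\proof By (\ref{orbit}), $\ev_{M_i}(\cL)\subseteq\fg^{M_i}$. Conversely, let $x_i\in\fg^{M_i}$ be given. By the Chinese remainder theorem, some $z\in\fG$ takes the value $x_i/|\Gamma^{M_i}|$ at each $M_i$ and vanishes at all other points of the $r$ orbits. Then $a=\sum_{\gamma\in\Gamma}{}^\gamma z$ lies in $\cL$, and (\ref{transport}) gives
$$a(M_i)=\sum_{\gamma\in\Gamma}\gamma(M_i)\big(z({}^{\gamma^{-1}}M_i)\big)=\frac{1}{|\Gamma^{M_i}|}\sum_{\gamma\in\Gamma^{M_i}}\gamma(M_i)x_i=x_i$$
for each $i$.\qed

\section{Classification of simple modules}

From now on, all modules are finite dimensional. We use two standard facts, counting the zero Lie algebra as semisimple.
\begin{enumerate}
\item[(A)] A Lie subalgebra of $\mathfrak{sl}(V)$ which acts irreducibly on $V$ is semisimple, and so is a direct sum of simple ideals \cite[Proposition 19.1(b) and Theorem 5.2]{humphreys}.
\item[(B)] Up to isomorphism, the simple modules of a direct sum $\fa_1\oplus\cdots\oplus\fa_r$ of Lie algebras are exactly the products $V_1\ot\cdots\ot V_r$ of simple $\fa_i$-modules $V_i$. This is \cite[Theorem 3.10.2]{etingof}, applied to the enveloping algebras.
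\end{enumerate}
An {\em evaluation representation} of $\cL$ is the pullback of a representation of $\fg^{M_1}\oplus\cdots\oplus\fg^{M_r}$ along a map $\ev_{\underline M}$ as in Lemma \ref{onto}. By that lemma and (B), the irreducible ones are exactly the products $V_1\ot\cdots\ot V_r$, where $V_i$ is a simple $\fg^{M_i}$-module on which $\cL$ acts through $\ev_{M_i}$. The empty product is the trivial module.

A linear form $\lambda\in\cL^*$ which vanishes on $[\cL,\cL]$ defines a $1$-dimensional module $k_\lambda$, and every $1$-dimensional module arises in this way. For a representation $(V,\rho)$, the module $k_\lambda\ot V$ is the space $V$ with the action $a\mapsto\lambda(a)\id_V+\rho(a)$, which we write as $\lambda+\rho$. It has the same invariant subspaces as $\rho$.

\begin{theorem}\label{list}
Let $\phi:\ \cL\rightarrow\End V$ be an irreducible representation, and put $\lambda=(\tr\phi)/\dim V$. Then $\lambda$ vanishes on $[\cL,\cL]$, and $\rho=\phi-\lambda$ is an irreducible evaluation representation with semisimple image. In particular,
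$$V\cong k_\lambda\ot V_1\ot\cdots\ot V_r$$
for some $M_1,\ldots,M_r\in\Max S$ in distinct orbits and some simple $\fg^{M_i}$-modules $V_i$.
\end{theorem}
\proof Commutators have trace zero, so $\lambda$ vanishes on $[\cL,\cL]$. Thus $\rho$ is an irreducible representation, with image in $\mathfrak{sl}(V)$. By (A), $\rho(\cL)=\fs_1\oplus\cdots\oplus\fs_\ell$ with each $\fs_j$ simple. By Proposition \ref{key}, the $j$th component $\cL\rightarrow\fs_j$ of $\rho$ vanishes on $\cK_{N_j}$ for some $N_j\in\Max S$. Let $M_1,\ldots,M_r$ represent the distinct orbits of the points $N_j$. Then
$$\ker\ev_{\underline M}=\bigcap_{i=1}^r\cK_{M_i}=\bigcap_{j=1}^\ell\cK_{N_j}\subseteq\ker\rho,$$
so $\rho$ factors through the surjection $\ev_{\underline M}$ of Lemma \ref{onto}.\qed

\begin{theorem}\label{converse}
Let $M_1,\ldots,M_r\in\Max S$ lie in distinct orbits, let $V_i$ be a simple $\fg^{M_i}$-module for each $i$, and let $W$ be a $1$-dimensional $\cL$-module. Then the $\cL$-module $W\ot V_1\ot\cdots\ot V_r$ is simple.
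\end{theorem}
\proof The module $V_1\ot\cdots\ot V_r$ is simple by Lemma \ref{onto} and (B), and tensoring with $W$ preserves its invariant subspaces.\qed

\bigskip

It remains to decide when two of these modules are isomorphic. Write $\Rep(\fg^M)$ for the set of isomorphism classes of simple $\fg^M$-modules. A {\em section} $\psi$ assigns a class $\psi(M)\in\Rep(\fg^M)$ to every $M\in\Max S$. Its {\em support} $\supp\psi$ consists of the points where $\psi(M)$ is not the class of the trivial module. Let $\cF$ be the set of sections with finite support. By (\ref{orbit}) and Lemma \ref{onto}, $\gamma(M)$ maps $\fg^{{}^{\gamma^{-1}}M}$ isomorphically onto $\fg^M$. As in \cite{Lau}, we can therefore define a section $\gamma\cdot\psi$ by
\begin{equation}\label{action}
(\gamma\cdot\psi)(M)=\psi({}^{\gamma^{-1}}M)\circ\gamma(M)^{-1}.
\end{equation}

This formula is easiest to handle after pulling back to $\cL$. Let $\widehat\psi(M)$ be the class $\psi(M)\circ\ev_M$ of $\cL$-modules. Since $\ev_M(\cL)=\fg^M$, it determines $\psi(M)$, and it is trivial exactly when $\psi(M)$ is. By (\ref{orbit}),
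$$\widehat{\gamma\cdot\psi}\,(M)=\widehat\psi({}^{\gamma^{-1}}M).$$
Hence (\ref{action}) is an action of $\Gamma$ on $\cF$, and {\em $\psi\in\cF$ lies in the fixed set $\cF^\Gamma$ if and only if $\widehat\psi$ is constant on orbits.}

Let $\cS$ be the set of isomorphism classes of irreducible evaluation representations. For $\psi\in\cF^\Gamma$, choose $M_1,\ldots,M_r$ whose orbits are distinct and cover $\supp\psi$, and put
$$T(\psi)=\widehat\psi(M_1)\ot\cdots\ot\widehat\psi(M_r)\in\cS.$$
This does not depend on the choice, because $\widehat\psi$ is constant on orbits and trivial outside $\supp\psi$. We write $\rho_\psi$ for any representation in the class $T(\psi)$.

\begin{proposition}\label{sections}
Every class in $\cS$ equals $T(\psi)$ for exactly one $\psi\in\cF^\Gamma$.
\end{proposition}
\proof Let $V_1\ot\cdots\ot V_r$ be an irreducible evaluation representation at $M_1,\ldots,M_r$. If $M$ is in the orbit of $M_i$, then $\cK_M=\cK_{M_i}$ annihilates the $\cL$-module $V_i$. So $V_i$ is a simple module for $\cL/\cK_M\cong\fg^M$, and we let $\psi(M)$ be its class. Let $\psi$ be trivial at all other points. Then $\widehat\psi$ is constant on orbits, and $T(\psi)$ is the class of $V_1\ot\cdots\ot V_r$.

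Now suppose that $T(\psi)=T(\psi')$. Choose $M_1,\ldots,M_r$ whose orbits are distinct and cover both supports, and take modules $V_i\in\psi(M_i)$ and $V_i'\in\psi'(M_i)$. By Lemma \ref{onto}, an $\cL$-isomorphism $V_1\ot\cdots\ot V_r\rightarrow V_1'\ot\cdots\ot V_r'$ is an isomorphism of $\fg^{M_1}\oplus\cdots\oplus\fg^{M_r}$-modules. Restricted to the $i$th summand, its source is a direct sum of copies of $V_i$, and its target is a direct sum of copies of $V_i'$. Thus $\psi(M_i)=\psi'(M_i)$ for all $i$, and $\psi=\psi'$ by invariance.\qed

\bigskip

We can now prove \cite[Theorem 3.14]{Lau}. The proof also shows that its third condition is redundant.

\begin{theorem}\label{main}
The assignment $(\lambda,\psi)\mapsto[\lambda+\rho_\psi]$ is a bijection from the set of pairs $(\lambda,\psi)\in\cL^*\times\cF^\Gamma$ satisfying
\begin{enumerate}
\item[{\rm (i)}] $\lambda([\cL,\cL])=0$,
\item[{\rm (ii)}] $\cL/\ker\rho_\psi$ is semisimple,
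\item[{\rm (iii)}] $\ker(\lambda+\rho_\psi)=\ker\lambda\cap\ker\rho_\psi$
\end{enumerate}
onto the set of isomorphism classes of finite-dimensional simple $\cL$-modules. Condition {\rm (iii)} follows from {\rm (ii)}.
\end{theorem}
\proof Suppose that (ii) holds. Then $\rho_\psi(\cL)$ is spanned by commutators, so $\tr\rho_\psi=0$ and
\begin{equation}\label{trace}
\tr(\lambda+\rho_\psi)=(\dim\rho_\psi)\,\lambda.
\end{equation}
If $(\lambda+\rho_\psi)(a)=0$, it follows that $\lambda(a)=0$, and then $\rho_\psi(a)=0$. This gives (iii), as the other inclusion is clear.

For a pair satisfying (i) and (ii), the representation $\lambda+\rho_\psi$ is irreducible by Theorem \ref{converse}. By (\ref{trace}), its class determines $\lambda$. It therefore determines the class of $\rho_\psi$, and hence $\psi$, by Proposition \ref{sections}. So the assignment is injective.

Finally, Theorem \ref{list} writes any irreducible representation as $\lambda+\rho$, where $\lambda$ satisfies (i), $[\rho]\in\cS$, and $\rho(\cL)$ is semisimple. By Proposition \ref{sections}, $[\rho]=T(\psi)$ for some $\psi\in\cF^\Gamma$. So the assignment is surjective.\qed

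\begin{remark}{\em
The simplicity of $\fg$ was used only in Lemma \ref{points}. Suppose instead that $\fg$ is any finite-dimensional Lie algebra, and that $\Gamma$ also acts on $S$ by algebra automorphisms, with ${}^\gamma(sz)={}^\gamma s\,{}^\gamma z$ for $s\in S$ and $z\in\fG$. Then $\gamma$ induces an isomorphism $\fG/(\fg\ot{}^{\gamma^{-1}}M)\rightarrow\fG/(\fg\ot M)$. Once both quotients are identified with $\fg$, this isomorphism is $\gamma(M)$, so (\ref{transport}) holds. The classification and its proof are therefore valid in this setting too, which includes that of \cite{AL}.
}\end{remark}

\end{document}
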